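# Counting Crossing-Maximal Drawings of Complete Graphs via Twisted Subdrawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple drawing of the complete graph $K_n$ is crossing-maximal if every four of its vertices induce a crossing. We show that there are at most $2^{O(n^{9/5}\log n)}$ such drawings up to weak isomorphism. This is the first upper bound with a subquadratic exponent. The proof isolates a special kind of edges that we call hinges. Using the twisted structure that is forced by a plane complete bipartite subdrawing, we show that hinges are rare.

We also answer a question of Kynčl on the combinatorial version of the problem, up to an inverse Ackermann factor in the exponent. By relaxing generalized twisted drawings, we construct $2^{\Omega(n^2)}$ abstract rotation systems in which every four elements induce a crossing. The best previous lower bound was $2^{\Omega(n\log n)}$.

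## 1 Introduction

In a *simple drawing* of a graph, the vertices are distinct points and the edges are Jordan arcs, any two of which meet at most once, in a common endpoint or in a proper crossing. Two simple drawings are *weakly isomorphic* if some isomorphism of the underlying graphs preserves which pairs of edges cross. A simple drawing of $K_4$ has at most one crossing, so a simple drawing of $K_n$ has at most $\binom n4$ crossings. It is called *crossing-maximal* if it attains this bound. Examples are the convex drawing, the twisted drawing of Harborth and Mengersen [6], and the generalized twisted drawings of Aichholzer, García, Tejel, Vogtenhuber, and Weinberger [1].

Pach and Tóth [12] showed in 2006 that the number of weak isomorphism classes of simple drawings of $K_n$ lies between $2^{\Omega(n^2)}$ and $2^{O(n^2\log n)}$. In 2013, Kynčl [10] improved the upper bound to $2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function.

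Much less is known about the number $T(n)$ of weak isomorphism classes of crossing-maximal drawings of $K_n$. Harborth and Mengersen [6] proved $T(n)\ge e^{\Omega(\sqrt n)}$ in 1992, and Kynčl [9] observed in 2009 that their construction gives $T(n)\ge 2^{n(\log n-O(1))}$. To our knowledge, the only upper bounds so far are those for all simple drawings. Kynčl [10] raised the problem of determining the growth of $T(n)$ and suggested a route towards the bound $2^{O(n^2)}$.

He also posed a combinatorial version. The *rotation* of a vertex is the counterclockwise cyclic order of the other vertices, as given by the edges that leave it. A *rotation system* assigns such a cyclic order to every element of a set, and it need not come from a drawing. Let $A(n)$ be the number of rotation systems on $n$ elements in which every four elements induce the rotation system of a drawing of $K_4$ with a crossing. Kynčl asked for the growth of $A(n)$. His upper bound $2^{n^2\alpha(n)^{O(1)}}$ applies to $A(n)$, while the best lower bound came from the drawings of Harborth and Mengersen.

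In this paper, we show that the two problems have different answers. Our starting point is the method by which Aichholzer et al. [1] find large plane subdrawings. They locate a plane $K_{2,m}$ and observe that its $m$ vertices induce a generalized twisted drawing, provided that all edges among them cross the edge between the other two vertices. In a crossing-maximal drawing this condition holds automatically. We use the resulting twisted structure to exclude configurations of the following edges.

**Definition 1.** Let $D$ be a crossing-maximal drawing of $K_n$. An edge $uy$ is a **hinge** with **apex** $x$ if $x$ directly precedes $y$ in the rotation of $u$ and directly precedes $u$ in the rotation of $y$.

A triple of vertices is **tight** if at least two of its vertices have the other two as consecutive elements of their rotation.

We collect the necessary facts on small drawings in Section 2. In Section 3, we show that a crossing-maximal drawing has $O(n^{9/5})$ hinges (Theorem 6). This is the main ingredient for the bound $T(n)\le 2^{O(n^{9/5}\log n)}$ (Theorem 10 in Section 4). In Section 5, we prove $A(n)\ge 2^{\Omega(n^2)}$ (Theorem 12), which determines $\log A(n)$ up to a factor $\alpha(n)^{O(1)}$. We do not determine the order of $\log T(n)$. The remaining gap is discussed in Section 6.

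## 2 Preliminaries on Four and Five Vertices

For distinct elements $a,b,c,d$ of a rotation system, let $[a|bcd]=+1$ if $b,c,d$ appear in this cyclic order in the rotation of $a$, and $[a|bcd]=-1$ otherwise. We say that $a$ and $b$ *agree* on $\{c,d\}$ if $[a|bcd]=[b|acd]$. Further, let
$$\delta(a,b,c,d)=[a|bcd]-[b|acd]+[c|abd]-[d|abc].$$
Exchanging two arguments changes the sign of $\delta$. The following is a form of the well-known fact that rotations determine crossings; see [10, 12].

**Observation 2.** *A rotation system on $\{a,b,c,d\}$ belongs to a simple drawing of $K_4$ with a crossing if and only if $\delta(a,b,c,d)=0$. In such a drawing, the edge $ab$ is crossed if and only if $a$ and $b$ do not agree on $\{c,d\}$.*

*Proof.* On the sphere, every simple drawing of $K_4$ with a crossing is homeomorphic to a convex quadrilateral with its diagonals. If $a,b,c,d$ are its corners in counterclockwise order, then all four terms $[a|bcd]$, $[b|acd]$, $[c|abd]$, $[d|abc]$ equal $+1$. Hence $\delta=0$, the endpoints of a side agree, and the endpoints of a diagonal do not. The six cyclic labelings give six different rotation systems, and exactly $\binom42=6$ rotation systems satisfy $\delta=0$. ∎

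For five vertices, we rely on the following classification.

**Theorem 3** ([6]; see also [1]). *Up to relabeling and reflection, every crossing-maximal drawing of $K_5$ has the rotation system of the convex pentagon or of the twisted drawing. The twisted drawing has the rotations*
$$1:(5,4,3,2),\quad 2:(1,5,4,3),\quad 3:(1,2,5,4),\quad 4:(1,2,3,5),\quad 5:(1,2,3,4)$$
*and the crossings*
$$14\times23,\quad 15\times23,\quad 15\times24,\quad 15\times34,\quad 25\times34.$$

Here $e\times f$ means that the edges $e$ and $f$ cross. Whenever five vertices induce the twisted drawing, we refer to them by these labels. The labels are unique up to the symmetry $i\mapsto 6-i$. Two elements of a cyclic order of length four are *opposite* if they are not consecutive. This notion is invariant under reflection.

In the convex pentagon, five edges are crossed, each of them twice. Together with the list above, this gives the following.

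**Observation 4.** *In a crossing-maximal drawing of $K_5$, at most six edges are crossed. If some edge is crossed three times, then the drawing is twisted and the edge is $15$. If some edge is crossed exactly once, then the drawing is twisted and the edge is $14$, $24$, or $25$.*

Every vertex subset of a crossing-maximal drawing induces a crossing-maximal drawing, so we may apply these statements to any four or five vertices. We first use them to relate the two notions of Definition 1.

**Lemma 5.** *Let $D$ be a crossing-maximal drawing with at least four vertices. Every tight triple consists of a hinge and its apex, either in $D$ or in the mirror image of $D$.*

*Proof.* Let $b,c$ be consecutive around $a$, and let $a,c$ be consecutive around $b$. If $c$ comes first in both rotations, then $ab$ is a hinge with apex $c$. If $c$ comes second in both, then the same holds in the mirror image.

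Otherwise, we may assume that $c$ directly precedes $b$ around $a$ and that $a$ directly precedes $c$ around $b$. For every other vertex $z$, we have $[a|bcz]=-1$ and $[b|acz]=+1$. By Observation 2, $ab$ crosses $cz$, and hence $ac$ does not cross $bz$. Thus $[c|abz]=[a|cbz]=+1$ for all $z$, which means that $a$ directly precedes $b$ around $c$. So $bc$ is a hinge with apex $a$. ∎

## 3 Hinges in Crossing-Maximal Drawings

Throughout this section, $D$ is a crossing-maximal drawing of $K_n$.

**Theorem 6.** *The drawing $D$ has $O(n^{9/5})$ hinges and $O(n^{9/5})$ tight triples.*

We first show that a hinge splits the remaining vertices into two sides, and we restrict how the sides of two hinges can be placed. We then show that the hinges cannot form a large complete bipartite graph.

### 3.1 The Two Sides of a Hinge

Let $uy$ be a hinge with apex $x$. For every vertex $z\notin\{x,u,y\}$, we say that

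- $z$ is *on the side of $u$* if $yz$ crosses $xu$, and
- $z$ is *on the side of $y$* if $uz$ crosses $xy$.

**Lemma 7.** *Let $uy$ be a hinge with apex $x$.*

1. *No edge incident to $x$ crosses $uy$. Hence every vertex $z\notin\{x,u,y\}$ is on exactly one side.*
2. *If $s$ is on the side of $u$ and $t$ is on the side of $y$, then $us$ does not cross $yt$.*
3. *If, for such $s$ and $t$, the edge $st$ crosses $uy$, then $x,u,y,s,t$ induce the twisted drawing with $x=3$ and $\{s,t\}=\{1,5\}$.*

*Proof.* For every $z\notin\{x,u,y\}$, we have $[u|yxz]=[y|uxz]=-1$. So $uy$ does not cross $xz$, and the crossing induced by $x,u,y,z$ is one of the two in the definition of the sides. This proves 1.

For 2 and 3, consider the drawing induced by $x,u,y,s,t$. Its edges $xu$, $ys$, $xy$, and $ut$ are crossed. The crossing induced by $x,u,s,t$ involves one of $st$, $xs$, $xt$. If $us$ crossed $yt$, then seven edges would be crossed, contradicting Observation 4. This proves 2.

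If $st$ crosses $uy$, then we already know six crossed edges, so $xs$ and $xt$ are uncrossed. Therefore the crossing induced by $x,u,s,t$ is $xu\times st$, and the one induced by $x,y,s,t$ is $xy\times st$. Thus $st$ is crossed three times and is the edge $15$. The edges $xu$ and $xy$ are crossed twice, so they are $23$ and $34$. Hence $x=3$. ∎

The next two lemmas treat hinges with a common endpoint and hinges that cross.

**Lemma 8.** *Let $uy$ and $uy'$ be distinct hinges whose apexes $x$ and $x'$ are not in $\{y,y'\}$. Then it is impossible that both $y'$ is on the side of $y$ for $uy$ and $y$ is on the side of $y'$ for $uy'$.*

*Proof.* Assume that both hold, so that $uy'\times xy$ and $uy\times x'y'$. The apexes are distinct because they directly precede different vertices around $u$. In the drawing induced by $u,x,y,x',y'$, the rotation of $u$ is $(x,y,x',y')$. Thus $u$ is incident to two crossed edges whose other endpoints are opposite in its rotation.

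This does not happen in the convex pentagon. In the twisted drawing, up to symmetry, it happens only for $u=2$ with $\{y,y'\}=\{3,5\}$ and for $u=3$ with $\{y,y'\}=\{2,4\}$. In the first case $xx'$ is the edge $14$, and in the second case it is $15$. In both cases $xx'$ crosses $23$, which is one of the two hinges. This contradicts Lemma 7(1). ∎

**Lemma 9.** *Let $ac$ and $bd$ be crossing hinges whose apexes $z$ and $z'$ are not in $\{a,b,c,d\}$. Then $b$ and $d$ are on the same side of $ac$, or $a$ and $c$ are on the same side of $bd$.*

*Proof.* Assume that neither holds. We name the vertices such that $a,b,c,d$ induce the rotation system of a convex quadrilateral with these corners in counterclockwise order.

By Lemma 7(3), the vertices $a,b,c,d,z$ induce the twisted drawing with $z=3$ and $\{b,d\}=\{1,5\}$. In this drawing, $z$ is opposite to $d$ around $b$ and opposite to $b$ around $d$, and $b$ is opposite to $d$ around $z$. Likewise, among $a,b,c,d,z'$, the vertex $z'$ is opposite to $c$ around $a$ and opposite to $a$ around $c$. Together with the definition of a hinge, this shows that $z\ne z'$ and gives the rotations
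$$a:(b,z,c,d,z'),\quad b:(c,z',d,a,z),\quad c:(d,z,a,b,z'),\quad d:(a,z',b,c,z).$$

For distinct $p,q\in\{a,b,c,d\}$, let $\varepsilon(p,q)=[p|qzz']$. From the rotations we read off that $\varepsilon$ is symmetric, with
$$\varepsilon(a,b)=\varepsilon(b,d)=\varepsilon(c,d)=+1,\qquad \varepsilon(a,c)=\varepsilon(a,d)=\varepsilon(b,c)=-1.$$
The symmetry means that $p$ and $q$ agree on $\{z,z'\}$, so $pq$ does not cross $zz'$. We write $p\to q$ if $zp$ crosses $z'q$. Then exactly one of $p\to q$ and $q\to p$ holds.

Let $<$ be the linear order in which $a,b,c,d$ appear around $z$, starting after $z'$. For $p<q$, we have $[z|pz'q]=-1$ and $[p|zz'q]=\varepsilon(p,q)$. By Observation 2, $p\to q$ holds if and only if $\varepsilon(p,q)=+1$.

Since $b$ and $d$ are opposite around $z$, the order $<$ is one of the following or its reverse. For each order, we choose a triple $(p,q,r)$.

| order | $a,b,c,d$ | $b,c,d,a$ | $c,d,a,b$ | $d,a,b,c$ |
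|---|---|---|---|---|
| $(p,q,r)$ | $(a,b,d)$ | $(b,c,a)$ | $(c,d,b)$ | $(d,a,c)$ |

In each case, $q$ lies between $p$ and $r$, and $\varepsilon(p,q)=\varepsilon(q,r)\ne\varepsilon(p,r)$. Hence $\to$ forms a directed cycle on $p,q,r$. In the drawing induced by $z,z',p,q,r$, all six edges between $\{z,z'\}$ and $\{p,q,r\}$ are therefore crossed. The crossing induced by $z,p,q,r$ involves an edge of the triangle $pqr$, which is a seventh crossed edge. This contradicts Observation 4. ∎

### 3.2 The Number of Hinges

We use the theorem of Kővári, Sós, and Turán [8]: for every fixed $t$, a graph with $n$ vertices and no subgraph $K_{5,t}$ has $O(n^{9/5})$ edges. We also use Ramsey's theorem to make a bipartite drawing homogeneous, as was done by Negami [11] and by Keszegh, Suk, Tardos, and Zeng [7].

*Proof of Theorem 6.* A hinge determines its apex. By Lemma 5, applied to $D$ and to its mirror image, it thus suffices to bound the number of hinges.

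The plan is as follows. In a large complete bipartite graph of hinges, we sort the vertices of the small class into three types. Two vertices of the same type span a plane $K_{2,3}$ with the other class. For two of the types, the twisted drawing that results is incompatible with Lemma 7. For the third type, we obtain a plane $K_{3,3}$.

Choose a vertex set $W$ by including every vertex independently with probability $1/2$. Let $H$ be the graph of all hinges that have both endpoints in $W$ and their apex outside $W$. Each hinge belongs to $H$ with probability $1/8$, so we can fix $W$ such that $H$ contains at least an eighth of all hinges. It remains to show that $H$ contains no $K_{5,t}$ for a sufficiently large constant $t$.

Assume that it does. We call the five vertices of the small class *rows* and the other vertices *columns*, and we order the columns arbitrarily. No apex of an edge of $H$ is a row or a column, so Lemmas 7 to 9 apply. We color each pair of columns, taken in the chosen order, with the following data:

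- the rotation system induced by the five rows and the two columns, and
- for each of the ten hinges between these rows and columns, the sides of the other five of these vertices.

The number of colors is bounded. So if $t$ is large enough, there are three columns $y_1,y_2,y_3$, in this order, whose three pairs have the same color. In particular, for rows $u\ne u'$, whether $u'$ is on the side of $u$ for the hinge $uy_j$ does not depend on $j$.

We call a row $u$

- *forward* if, for all $j<k$, the column $y_k$ is on the side of $y_j$ for the hinge $uy_j$,
- *backward* if, for all $j<k$, the column $y_j$ is on the side of $y_k$ for the hinge $uy_k$, and
- *neutral* otherwise.

Each of the two conditions holds either for all pairs $j<k$ or for none. By Lemma 8, no row is both forward and backward.

We next show that two rows $u,u'$ of the same type span a plane $K_{2,3}$ with $y_1,y_2,y_3$. Otherwise, there are two of these columns, which we name $y$ and $y'$, such that $uy'$ crosses $u'y$. Consider the following four statements.

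- (P) The column $y'$ is on the side of $y$ for the hinges $uy$ and $u'y$.
- (P′) The column $y$ is on the side of $y'$ for the hinges $uy'$ and $u'y'$.
- (Q) The row $u'$ is on the side of $u$ for the hinges $uy$ and $uy'$.
- (Q′) The row $u$ is on the side of $u'$ for the hinges $u'y$ and $u'y'$.

Each statement holds for both of its hinges or for neither. For (P) and (P′) this is because the rows have the same type, and for (Q) and (Q′) it follows from the choice of the columns. By Lemma 8, at most one of (P), (P′) holds, and at most one of (Q), (Q′) holds.

If both (P) and (Q) failed, then for the hinge $uy$, the vertex $y'$ would be on the side of $u$ and $u'$ would be on the side of $y$. As $uy'$ crosses $yu'$, this contradicts Lemma 7(2). So (P) or (Q) holds. The same argument for the hinge $u'y'$ shows that (P′) or (Q′) holds.

Hence the statements that hold are exactly (P) and (Q′), or exactly (P′) and (Q). In both cases, $u'$ and $y$ are on different sides of the hinge $uy'$, and $u$ and $y'$ are on different sides of the hinge $u'y$. These two hinges cross, which contradicts Lemma 9. Thus the $K_{2,3}$ is plane.

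It follows that at most two rows are neutral, since three neutral rows would span a plane $K_{3,3}$ with $y_1,y_2,y_3$.

Finally, assume that two rows $u,u'$ are both forward or both backward. Their $K_{2,3}$ is plane and every four vertices induce a crossing, so $uu'$ crosses $y_1y_2$, $y_1y_3$, and $y_2y_3$. By Observation 4, the five vertices induce the twisted drawing with $\{u,u'\}=\{1,5\}$. The sign $[u|u'y_jy_k]$ is the same for all $j<k$, so $y_2$ is opposite to $u'$ around $u$. Hence $y_2=3$. By the crossings $14\times23$ and $25\times34$, we may name the two rows such that
$$uy_1\times y_2y_3\qquad\text{and}\qquad u'y_3\times y_2y_1.$$
If the rows are forward, then for the hinge $uy_2$, the column $y_1$ is on the side of $u$ and $y_3$ is on the side of $y_2$. So the first crossing contradicts Lemma 7(2). If the rows are backward, then the second crossing contradicts Lemma 7(2) for the hinge $u'y_2$ in the same way.

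Therefore at most one row is forward, at most one is backward, and at most two are neutral. This is impossible for five rows. ∎

## 4 Counting Crossing-Maximal Drawings

In this section, we turn the bound on tight triples into a bound on the number of drawings. We call a rotation system *drawable* if it belongs to a crossing-maximal drawing. By Observation 2, a drawable rotation system determines all crossings. So it suffices to count drawable rotation systems.

**Theorem 10.** *The number of drawable rotation systems on $n$ labeled elements is $2^{O(n^{9/5}\log n)}$. In particular, $T(n)\le 2^{O(n^{9/5}\log n)}$.*

To prove this, we build a rotation system by repeatedly gluing two smaller ones along their common part. We first show that the result of such a step is unique unless the two new vertices lie in a tight triple. We then show that, for a suitable order of the vertices, only few steps have more than one possible result.

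### 4.1 Gluing Two Rotation Systems

Let $R$ be a drawable rotation system on $B\cup\{x,t\}$, where $x,t\notin B$ and $|B|\ge3$. A *variant* of $R$ is a drawable rotation system on the same set that coincides with $R$ on $B\cup\{x\}$ and on $B\cup\{t\}$.

**Lemma 11.** *The rotation system $R$ has at most $2|B|^2$ variants. If no tight triple of $R$ contains both $x$ and $t$, then $R$ is its only variant.*

*Proof.* Let $R'$ be a variant of $R$. We start by describing how the two systems can differ.

The rotation of a vertex $b\in B$ can differ only if $x$ and $t$ are consecutive in it and are exchanged. Let $S$ be the set of all $b$ for which this happens. For distinct $b,b'\in B$, the sign $[b|xtb']$ changes if and only if $b\in S$.

The rotation of $x$ can differ only in the gap between elements of $B$ that contains $t$. If the two gaps are different, they split $B$ into two nonempty intervals, and we let $\chi_x\colon B\to\{0,1\}$ be the indicator function of one of them. Otherwise we let $\chi_x$ be constant. Then $[x|tbb']$ changes if and only if $\chi_x(b)\ne\chi_x(b')$. We define $\chi_t$ in the same way from the position of $x$ around $t$.

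In both systems, $x$ and $t$ agree on $\{b,b'\}$ exactly if $b$ and $b'$ agree on $\{x,t\}$, because both conditions say that $xt$ does not cross $bb'$. Hence an even number of the four rotations induced by $x,t,b,b'$ change. It follows that $\chi_x+\chi_t+\mathbf 1_S$ is constant modulo $2$. After replacing $\chi_t$ by $1-\chi_t$ if necessary, we have
$$\chi_x+\chi_t\equiv \mathbf 1_S \pmod 2. \tag{1}$$

If $R$ and $R'$ use the same gaps around $x$ and around $t$, then $S=\emptyset$ or $S=B$ by (1). This applies to any two variants, so each of the $|B|^2$ pairs of gaps is used by at most two variants. This proves the first statement.

For the second statement, assume that $R'\ne R$ and that no tight triple of $R$ contains $x$ and $t$. All rotations below refer to $R$. Consider the two neighbors of $t$ around $x$ and the two neighbors of $x$ around $t$. None of them is in $S$, and no vertex is a neighbor of both kinds, since such a vertex would form a tight triple with $x$ and $t$. So these are four distinct vertices, and $\chi_x=\chi_t$ on them by (1).

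The two neighbors of $t$ around $x$ have different values of $\chi_x$ unless $\chi_x$ is constant, and the same holds for the neighbors of $x$ around $t$ and $\chi_t$. Hence if one of $\chi_x,\chi_t$ is constant, then so is the other. In that case (1) gives $S=\emptyset$ and thus $R'=R$. So neither function is constant.

We denote the neighbors of $t$ around $x$ by $p_0,p_1$ and the neighbors of $x$ around $t$ by $q_0,q_1$, where the index is the common value of $\chi_x$ and $\chi_t$. After complementing both functions if necessary, the rotation of $x$ on the six vertices is
$$(t,p_0,q_0,q_1,p_1).$$

Let $b\in\{p_0,q_0\}$ and $b'\in\{p_1,q_1\}$. Among $x,t,b,b'$, exactly the rotations of $x$ and $t$ change from $R$ to $R'$. By Observation 2, each of $xb$ and $xb'$ is then crossed in exactly one of the two systems. As they cannot both be crossed in the same system, the crossing switches between $xb\times tb'$ and $xb'\times tb$. In particular, $xt$ does not cross $bb'$, so $x$ and $t$ agree on $\{b,b'\}$. The rotation of $t$ is therefore
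$$(x,q_0,p_0,p_1,q_1),$$
and $xt$ crosses $p_0q_0$ and $p_1q_1$.

Now consider the five vertices $x,t,p_0,q_0,q_1$. Among them, $xt$ is crossed exactly once. By Observation 4, they induce the twisted drawing in $R$, and up to symmetry $xt$ is $14$ or $24$.

If $xt$ is $14$, then $\{p_0,q_0\}=\{2,3\}$ and $q_1=5$. In $R'$, the crossings $14\times23$, $15\times23$, and $25\times34$ remain, while $15\times24$ and $15\times34$ switch to $12\times45$ and $13\times45$. Then eight edges are crossed, which contradicts Observation 4.

So $xt$ is $24$, and by symmetry $x=2$ and $t=4$. Then $\{p_0,q_0\}=\{1,5\}$ and $q_1=3$. The vertex opposite to $t$ around $x$ is $q_0$, so $q_0=1$. The crossing $14\times23$ shows that $tq_0$ crosses $xq_1$.

The same argument for $x,t,p_1,q_1,q_0$, in which $q_1$ is opposite to $t$ around $x$, shows that $tq_1$ crosses $xq_0$. Hence $x,t,q_0,q_1$ induce two crossings, which is impossible. ∎

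### 4.2 Encoding a Rotation System

The following encoding uses a random order of the vertices, which we analyze backwards in the sense of Seidel [13].

*Proof of Theorem 10.* Let $R$ be a drawable rotation system on $n\ge4$ elements, and let $v_1,\dots,v_n$ be an order of them. For $1\le i<j\le n$, let $R_{i,j}$ be the system induced by $\{v_1,\dots,v_i,v_j\}$. We *mark* the pair $(i,j)$ if $i\le3$ or if some tight triple of $R_{i,j}$ contains $v_i$ and $v_j$.

We first show that some order has $O(n^{9/5})$ marked pairs. Choose the order uniformly at random, and let $4\le i<j$. Conditioned on the vertex set of $R_{i,j}$, the pair $\{v_i,v_j\}$ is a uniformly random pair in this set. By Theorem 6, only $O(i^{9/5})$ of its $\binom{i+1}2$ pairs lie in a tight triple. So $(i,j)$ is marked with probability $O(i^{-1/5})$, and the expected number of marked pairs is at most
$$3n+n\sum_{i=4}^{n}O(i^{-1/5})=O(n^{9/5}).$$
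Hence there is an order with at most $K=O(n^{9/5})$ marked pairs, where $K$ depends only on $n$. We fix such an order.

We now reconstruct the systems $R_{i,j}$ for increasing $j$ and, for each $j$, for increasing $i$. For $i\le3$, there are at most $16$ possibilities for $R_{i,j}$. For $i\ge4$, let $B=\{v_1,\dots,v_{i-1}\}$. The systems induced by $B\cup\{v_i\}$ and by $B\cup\{v_j\}$ are $R_{i-1,i}$ and $R_{i-1,j}$, which are already known. They determine the set of variants of $R_{i,j}$. By Lemma 11, this set has a single element if $(i,j)$ is not marked, and it has at most $2n^2$ elements in any case.

Thus $R=R_{n-1,n}$ is determined by the order, the list of marked pairs, and one number in $\{1,\dots,2n^2\}$ for each marked pair. The number of such descriptions is at most
$$n!\sum_{k=0}^{K}(n^2\cdot 2n^2)^k=2^{O(n^{9/5}\log n)}.$$
∎

## 5 Counting Crossing-Maximal Rotation Systems

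The previous sections made essential use of drawings on five vertices. We now show that the condition on four vertices alone allows far more rotation systems.

**Theorem 12.** *We have $A(n)\ge 2^{n^2/18-O(n)}$.*

Kynčl [10] proved that there are at most $2^{n^2\alpha(n)^{O(1)}}$ rotation systems on $n$ elements in which every four elements induce the rotation system of a simple drawing. Together with Theorem 12, this gives
$$2^{\Omega(n^2)}\le A(n)\le 2^{n^2\alpha(n)^{O(1)}}.$$
The same bounds hold up to relabeling and reflection, since an isomorphism class has at most $2\cdot n!$ members.

The construction is modeled on generalized twisted drawings [1]. In such a drawing, the vertices $1,\dots,m$ are ordered around a center $O$, and all edges wind around $O$ through one common ray. At every vertex, the edges to larger vertices thus leave in one angular direction and the edges to smaller vertices leave in the other. We add $O$ as a vertex, keep this split of every rotation into two blocks, and choose the orders within the blocks freely, subject only to the condition on four vertices.

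The choices are described by signotopes [5]. A *signotope* on $\{1,\dots,m\}$ assigns a sign $\sigma(a,b,c)\in\{+1,-1\}$ to every triple $a<b<c$ such that, for all $a<b<c<d$, the sequence
$$\sigma(a,b,c),\ \sigma(a,b,d),\ \sigma(a,c,d),\ \sigma(b,c,d) \tag{2}$$
changes its sign at most once.

*Proof of Theorem 12.* Let $m=n-1$, and let $\sigma$ be a signotope on $\{1,\dots,m\}$. For every vertex $v$, we define a tournament on the other elements of $\{1,\dots,m\}$. We write $\lambda_v(p,q)=+1$ if $p$ comes before $q$, and $\lambda_v(p,q)=-1$ otherwise. For $a<b<c$, set
$$\lambda_a(b,c)=\sigma(a,b,c),\qquad \lambda_b(a,c)=-1,\qquad \lambda_c(a,b)=-\sigma(a,b,c).$$

Each $\lambda_v$ is a linear order. Indeed, all elements larger than $v$ come before all elements smaller than $v$. A directed cycle on three larger elements would make the first three signs of some sequence (2) alternate. A directed cycle on three smaller elements would make the last three signs alternate.

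We define a rotation system on $\{O,1,\dots,m\}$. The rotation of $O$ is $(1,\dots,m)$. The rotation of $v$ consists of $O$, followed by the other elements in the order $\lambda_v$. Thus $[v|Opq]=\lambda_v(p,q)$, and different signotopes give different rotation systems.

It remains to verify that $\delta$ vanishes on all quadruples. For $a<b<c$, let
$$g(a,b,c)=\lambda_a(b,c)-\lambda_b(a,c)+\lambda_c(a,b).$$
By definition, $g(a,b,c)=1$. Hence $\delta(O,a,b,c)=1-g(a,b,c)=0$. Now let $a<b<c<d$. Since $\lambda_v$ is a linear order, we have
$$[v|pqr]=\lambda_v(p,q)+\lambda_v(q,r)-\lambda_v(p,r).$$
Substituting this into the four terms of $\delta$ gives
$$\delta(a,b,c,d)=g(a,b,c)-g(a,b,d)+g(a,c,d)-g(b,c,d)=0.$$
By Observation 2, the rotation system is counted by $A(n)$. So $A(n)$ is at least the number of signotopes on $n-1$ elements.

It is well known that there are $2^{\Omega(m^2)}$ signotopes, and we include a short argument. The sum $a+b+c$ takes fewer than $3m$ values, so some value $s$ is taken by at least $\binom m3/(3m)=m^2/18-O(m)$ triples. Give the sign $-1$ to all triples with sum less than $s$, the sign $+1$ to all triples with sum greater than $s$, and arbitrary signs to the triples with sum $s$. The sums increase strictly along (2), so every such choice is a signotope. ∎

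Signotopes correspond to simple arrangements of pseudolines [5]. The lower bound on the number of these arrangements in [4] therefore improves Theorem 12 to $A(n)\ge2^{0.27n^2}$ for large $n$.

## 6 Conclusion and Outlook

We have shown that the condition that every four vertices induce a crossing is satisfied by $2^{\Omega(n^2)}$ rotation systems (Section 5), but by only $2^{O(n^{9/5}\log n)}$ weak isomorphism classes of simple drawings (Section 4). In particular, almost none of these rotation systems can be drawn. By the lower bound of Pach and Tóth [12], the crossing-maximal drawings also form only a $2^{-\Omega(n^2)}$ fraction of all weak isomorphism classes of simple drawings of $K_n$.

For drawings, the gap between $2^{n(\log n-O(1))}$ and $2^{O(n^{9/5}\log n)}$ remains open. We expect the lower bound to be closer to the truth, and we propose the following strengthening of Theorem 6.

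**Conjecture 13.** *Every crossing-maximal drawing of $K_n$ has $O(n)$ hinges.*

If this holds, then a pair $(i,j)$ in the proof of Theorem 10 is marked with probability $O(1/i)$, and the same proof gives $T(n)\le2^{O(n\log^2n)}$.

Further progress probably requires a structural description of crossing-maximal drawings, as is now available for generalized twisted drawings [2]. Such a description might also help with the conjecture of Harborth and Mengersen that every crossing-maximal drawing has an uncrossed edge, which has been verified for $n\le16$ [3].
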